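\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{Defi}{Definition}
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{Dilating $K$-correspondences, residues and determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

On an abelian variety, multiplication by a positive integer is unramified and rescales the volume form. Voisin \cite{voisin} found a substitute for these maps on many other $K$-trivial varieties $X$, and used it to show that her variant of the Kobayashi-Eisenman pseudovolume form vanishes on them. The substitute is a self-$K$-isocorrespondence: a multivalued map $\Sigma\subset X\times X$ whose projections $f$ and $g$ have the same ramification divisor on a desingularization. Her main result \cite[section 2, Theorem 2]{voisin} provides one which dilates the canonical volume form,
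$$f^*\Omega_X=\lambda\, g^*\Omega_X,\qquad \lambda>1,$$
for three classes of varieties. These are the varieties covered by abelian varieties, the anticanonical divisors of rationally connected manifolds, and the varieties of $r$-planes in suitable generic complete intersections.

We give a simpler proof of this theorem in section 2, after an elementary reduction in section 1. The correspondences, which depend on two integers $m,\,m'$, are Voisin's, and so is the short argument for the first class. What changes is the proof that they work in the other two classes.

The main simplification concerns varieties of $r$-planes, for which the proof in \cite{voisin} has three parts. The projections are dominant because a top Chern class is non zero. Their ramification divisors agree because, away from a contracted locus, they are reduced and have the same support, and contracted divisors are independent. Finally $\lambda\neq1$ because two Chern numbers differ. We observe instead that the linearized equation of $\Sigma$ is block triangular in two ways. Taking determinants gives
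$$m^{r+1}f^*\omega_X=\pm\,{m'}^{r+1}g^*\omega_X\neq0$$
for a generator $\omega_X$ of $H^0(X,K_X)$, and this contains all three statements. The computation is a quantitative form of Voisin's observation that the condition for ramification is symmetric in $f$ and $g$. For cubic hypersurfaces the constant was found, with its sign, by Bai \cite{bai}, who differentiates the resulting rational self-map at a fixed point. We do not know a reference for the general formula.

For anticanonical divisors, \cite{voisin} uses Mumford's pull-back of forms by cycles, a Gysin map and a vanishing theorem, and leaves the existence and non-degeneracy of the required family of rational curves largely to the reader. The construction is taken up again by Dedieu \cite{dedieu} for logarithmic pairs, and by Xu \cite{xu} for the study of Chow rings. Here the family is read off from the splitting of one vector bundle on $\PP^1$, and the relation between forms is the residue theorem. The bundle is the usual logarithmic normal bundle (cf.\ \cite{keel}), and the use of residues is the classical proof of Abel's theorem (cf.\ \cite{griffiths}).

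No result of \cite{voisin} is used. In section 3 we compute the ratio of the degrees of $f$ and $g$, and remove the genericity assumption from the theorem.

\section{$K$-isocorrespondences and volume forms}

Throughout, $X$ is a connected complex projective manifold of dimension $n\geq1$ with trivial canonical bundle, and $\omega_X$ is a generator of $H^0(X,K_X)$. The canonical volume form $\Omega_X$ is the multiple of $\omega_X\wedge\overline\omega_X$ of total mass $1$.

\begin{Defi}
Let $\Sigma\subset X\times X$ be a closed subvariety whose components have dimension $n$ and dominate both factors. Let $f,g:\widetilde\Sigma\rightarrow X$ be the projections from a desingularization. Then $\Sigma$ is a self-$K$-isocorrespondence if the ramification divisors $R_f$ and $R_g$ are equal.
\end{Defi}

As in \cite{voisin}, it is enough to produce an identity between $n$-forms. In particular, we never have to look at the points where $f$ or $g$ ramifies.

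\begin{lemm}\label{criterion}
Let $\Sigma'$ be a smooth irreducible algebraic variety of dimension $n$, not necessarily complete. Let $F,G:\Sigma'\rightarrow X$ be morphisms such that $F^*\omega_X=\mu\,G^*\omega_X\neq0$ for a constant $\mu$. Then the closure $\Sigma$ of the image of $(F,G)$ is a self-$K$-isocorrespondence, and
$$f^*\omega_X=\mu\,g^*\omega_X,\qquad f^*\Omega_X=|\mu|^2g^*\Omega_X.$$
\end{lemm}
{\bf Proof.} The two forms are non zero, so $F$ and $G$ are dominant. Hence $\Sigma$ has dimension $n$ and dominates both factors. The identity $f^*\omega_X=\mu\,g^*\omega_X$ holds because it holds after pull-back by the dominant map $\Sigma'\dashrightarrow\widetilde\Sigma$. As $\omega_X$ has no zero, the divisors of its two sides are $R_f$ and $R_g$.
\cqfd

\section{Three classes of Calabi-Yau varieties}

The classes of $K$-trivial varieties in question are the following.
\begin{enumerate}
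\item\label{A} The varieties swept out by generically finite images of abelian varieties of some dimension $a\geq1$.
\item\label{B} The anticanonical divisors $X\subset Y$, where $Y$ is a rationally connected projective manifold.
\item\label{C} The varieties of $r$-planes, smooth and of the expected dimension, of complete intersections $M\subset\PP^N$ of degrees $2\leq d_1\leq\ldots\leq d_k$, not all equal to $2$.
\end{enumerate}

\begin{theo}[Voisin]\label{main}
Let $X$ belong to class \ref{A} or class \ref{B}, or to class \ref{C} with $M$ generic. Then $X$ has a self-$K$-isocorrespondence such that
$$f^*\Omega_X=\lambda\,g^*\Omega_X,\qquad\lambda>1.$$
\end{theo}

Fix positive integers $m,\,m'$, subject to $m+m'=d_k$ in case \ref{C}. We construct $(\Sigma',F,G)$ as in lemma \ref{criterion} with
\begin{equation}\label{goal}
m^\rho F^*\omega_X=\pm\,{m'}^\rho G^*\omega_X\neq0,
\end{equation}
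where $\rho=a$, $1$, $r+1$ in the three respective cases. Then $\lambda=(m'/m)^{2\rho}$, and the theorem follows by taking $m<m'$. This is possible in case \ref{C} because $d_k\geq3$.

\medskip
\noindent{\bf Proof of Theorem \ref{main} in case \ref{A}.} Cut the base of the covering family by general hyperplanes, pass to a cover over which there is a section, and shrink. This gives an abelian scheme $A\rightarrow B$ of relative dimension $a$ over a smooth base, with $\dim A=n$, and a dominant rational map $\phi:A\dashrightarrow X$. The form $\phi^*\omega_X$ is holomorphic, since $\phi$ is defined in codimension $1$. Locally over $B$, it is the product of a form on $B$ and a relative $a$-form, which is translation invariant on each fiber. Multiplication by $m$ therefore multiplies it by $m^a$. So $F=\phi\circ[m']$ and $G=\phi\circ[m]$ satisfy (\ref{goal}) on the open set $\Sigma'\subset A$ where both are defined.
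\cqfd

\noindent{\bf Proof of Theorem \ref{main} in case \ref{B}.} We use two standard facts. First, there is a map $u_0:\PP^1\rightarrow Y$ with $u_0^*T_Y$ ample (\cite{kmm}, \cite[IV.3.7]{kollar}). Second, $\Hom(\PP^1,Y)$ is smooth, with tangent space $H^0(u^*T_Y)$, at any $u$ such that $H^1(u^*T_Y)=0$ (\cite[II.1.7]{kollar}).

Let $t$ be the coordinate on $\PP^1$, and put $D=m[0]+m'[\infty]$ and $p=m+m'+1$. Let $H\subset\Hom(\PP^1,Y)$ be the open set where all the summands of $u^*T_Y$ have degree $\geq p$. If $Z$ is an effective divisor of degree $\leq p+1$ on $\PP^1$, then $H^1(u^*T_Y(-Z))=0$ for $u\in H$. So taking jets along $Z$ is a submersion
\begin{equation}\label{jets}
H\rightarrow\Hom(Z,Y).
\end{equation}
In particular, the maps which send the subscheme $D$ into $X$ form a submanifold $H'\subset H$ of codimension $m+m'$. The following lemma is proved below.

\begin{lemm}\label{curve}
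Some $u\in H'$ is an immersion on $\CC^*$ and satisfies $u^*X=D+z_1+\ldots+z_l$, where the $z_i\in\CC^*$ are distinct.
\end{lemm}

Since $X$ is anticanonical, $\deg u^*T_Y=l+m+m'$. Hence $l\geq1$, and $H'$ has dimension $l+n+1$ at $u$. Its tangent space is $H^0(E)$, where $E\subset u^*T_Y$ is the sheaf of sections $s$ such that $dh(s)$ vanishes on $D$, for local equations $h$ of $X$. In coordinates $(h,y_1,\ldots,y_n)$ at $u(0)$, a local basis of $E$ is $t^m\partial_h,\partial_{y_1},\ldots,\partial_{y_n}$, and similarly at $\infty$.

As a section of $E$, the field $\xi=t\,u'(t)$ has no zero, because $u$ is an immersion on $\CC^*$ and $dh(\xi)=t\,(h\circ u)'$ has order exactly $m$ at $0$ and $m'$ at $\infty$. So $\mathcal N=E/\OO\xi$ is a vector bundle of rank $n$ and degree $l$. It is generically generated by its sections, as $E$ contains $u^*T_Y(-D)$. Therefore
$$\mathcal N=\OO(a_1)\oplus\ldots\oplus\OO(a_n),\qquad a_j\geq0,\qquad \sum a_j=l.$$

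Divide the points $z_i$ into $n$ groups, of sizes $a_1,\ldots,a_n$. By transversality, the fiber $\mathcal N_{z_i}$ is identified with $T_{X,u(z_i)}$. For $z_i$ in the $j$-th group, choose a hypersurface $W_i\subset X$ passing smoothly through $u(z_i)$, whose tangent space there is the kernel of the projection to $\OO(a_j)$. Put
$$\Sigma'=\{(v,w_1,\ldots,w_l)\in H'\times(\CC^*)^l:\ w_1=z_1,\ v(w_i)\in W_i\ \mbox{for all } i\},$$
with $F=v(0)$ and $G=v(\infty)$. Each $W_i$ has codimension $2$ in $Y$. So at the point $(u,z_1,\ldots,z_l)$ we have
$$\dim\Sigma'\geq(l+n+1)+l-1-2l=n.$$

We claim that $dG$ is injective on the Zariski tangent space at this point. Let $(s,\dot w_1,\ldots,\dot w_l)$ be in its kernel. Then
$$s(\infty)=0\ \mbox{in } T_Y,\qquad \dot w_1=0,\qquad s(z_i)+\dot w_i\,u'(z_i)\in T_{W_i}.$$
The kernel of $E_\infty\rightarrow T_{Y,u(\infty)}$ is the line spanned by $\xi$. So the image of $s$ in $\OO(a_j)$ vanishes at $\infty$, as well as at the $a_j$ points of the $j$-th group, and must be zero. Thus $s=c\,\xi$ for a constant $c$. Since $u'(z_i)\notin T_X$, we get $cz_i+\dot w_i=0$ for all $i$. Taking $i=1$ gives $c=0$, and the claim follows.

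Hence $\Sigma'$ is smooth of dimension $n$ at our point, and $G^*\omega_X\neq0$ there. Replace $\Sigma'$ by a smooth irreducible Zariski neighbourhood of this point, on which the $w_i$ are distinct and $v(\PP^1)\not\subset X$. Comparing degrees, we then have $v^*X=D+\sum w_i$ throughout $\Sigma'$.

Now let $\eta$ be a rational $(n+1)$-form on $Y$ with divisor $-X$. After scaling, it is locally of the form $\frac{dh}{h}\wedge\omega$ with $\omega_{\mid X}=\omega_X$. Pull it back by the evaluation map $\Sigma'\times\PP^1\rightarrow Y$. Over each point of $\Sigma'$ we get a meromorphic $1$-form on $\PP^1$, with values in the fiber of $K_{\Sigma'}$ and with simple poles on $v^{-1}(X)$. The residue of $v^*(dh/h)$ at such a pole is the order of contact with $X$. So the residue theorem reads
$$m\,F^*\omega_X+m'\,G^*\omega_X+\sum_iF_i^*\omega_X=0,\qquad F_i=v(w_i).$$
Each $F_i^*\omega_X$ is zero, as $F_i$ takes its values in $W_i$ and $\dim W_i<n$. This proves (\ref{goal}).
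\cqfd

\noindent{\bf Proof of lemma \ref{curve}.} The curve $u_0$ has positive anticanonical degree, so it meets $X$, say at $t=0$. Then $t\mapsto u_0\big(t^p/(1+t^2)^p\big)$ belongs to $H'$, which is therefore not empty. Let $u$ be general in a component of $H'$. By (\ref{jets}) with $Z=D+[0]+[\infty]$, its orders of contact with $X$ at $0$ and $\infty$ are exactly $m$ and $m'$. By (\ref{jets}) with $Z=D+2[t]$, the map
$$H'\times\CC^*\rightarrow T_Y,\qquad(v,t)\mapsto v'(t)$$
is a submersion. The union of $T_X$ and the zero section has codimension $2$ in the total space of $T_Y$, so its inverse image dominates no component of $H'$. Hence, on $\CC^*$, the map $u$ is an immersion transverse to $X$.
\cqfd

\noindent{\bf Proof of Theorem \ref{main} in case \ref{C}.} We first describe $\omega_X$. A surjective linear map $L:U\rightarrow U'$ between spaces with given bases defines a volume form $\nu_L$ on $\ker L$, namely the restriction of any form $\nu$ such that $\nu\wedge L^*\vol_{U'}=\vol_U$. All our bases will consist of monomials. We do not order them, so the formulas hold up to sign.

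The equations $\sigma=(\sigma_1,\ldots,\sigma_k)$ of $M$ give a section of $\mathcal F=\bigoplus S^{d_i}\mathcal E$ on the Grassmannian $\mathbb G$ of $r$-planes, where $\mathcal E$ is the bundle of linear forms on the plane. It vanishes transversally along $X$, so $K_X=(K_{\mathbb G}\otimes\det\mathcal F)_{\mid X}$. We have $K_{\mathbb G}=\OO(-N-1)$ and $\det S^d\mathcal E=\OO\big(\binom{d+r}{r+1}\big)$. Thus the triviality of $K_X$ means that
\begin{equation}\label{cy}
N+1=\sum_i\binom{d_i+r}{r+1}.
\end{equation}
The bundle $K_{\mathbb G}\otimes\det\mathcal F$ is then trivial, and its generator is invariant under $SL(N+1)$, which has no non trivial character. We may therefore scale $\omega_X$ so that, at every $P_1\in X$,
\begin{equation}\label{omega}
\omega_X=\pm\,\nu_{L_1}.
\end{equation}
Here $L_1:T_{\mathbb G,P_1}\rightarrow\mathcal F_{P_1}$ is the differential of the section, and the bases come from any unimodular coordinates on $\CC^{N+1}$ in which $P_1$ is a coordinate plane.

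Let $\Sigma'$ be the variety of triples $(P,P_1,P_2)$, where $P$ is an $(r+1)$-plane on which $\sigma_1,\ldots,\sigma_{k-1}$ vanish, $P_1\neq P_2$ are hyperplanes of $P$, and $\sigma_k$ cuts out the divisor $mP_1+m'P_2$ on $P$. Let $F$ and $G$ send a triple to $P_1$ and $P_2$.

Given a triple, put $e=N-r-1$ and choose unimodular coordinates $x,y,t_1,\ldots,t_r,z_1,\ldots,z_e$ such that
$$P=\{z=0\},\qquad P_1=\{z=x=0\},\qquad P_2=\{z=y=0\},$$
$$\sigma_{\mid P}=xy\,q,\qquad\mbox{where } q=(0,\ldots,0,x^{m-1}y^{m'-1}).$$
Let $V=\langle x,y,t\rangle$, $V_1=\langle y,t\rangle$ and $V_2=\langle x,t\rangle$ be the spaces of linear forms on $P$, $P_1$ and $P_2$. Put $R=\bigoplus S^{d_i}V$ and $R'=\bigoplus S^{d_i-1}V$, and let $J_j\in R'$ be the restriction of $\partial\sigma/\partial z_j$ to $P$. Condition (\ref{cy}) says exactly that the source and the target of
$$\Delta:\CC^e\oplus V\rightarrow R',\qquad\Delta(v,\ell)=\sum v_jJ_j+\ell\,q$$
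have the same dimension. Call the triple {\it regular} if $\det\Delta\neq0$. This is an open condition. It does not depend on the coordinates, since the image of $\Delta$ is spanned by $Vq$ and the restrictions to $P$ of all the first derivatives of $\sigma$.

\begin{lemm}\label{det}
At a regular triple, $\Sigma'$ is smooth of dimension $n$ and
$$m^{r+1}F^*\omega_X=\pm\,{m'}^{r+1}G^*\omega_X\neq0.$$
\end{lemm}

\begin{lemm}\label{exist}
For generic $\sigma$ there is a regular triple.
\end{lemm}

The sign in lemma \ref{det} is locally constant by continuity. So (\ref{goal}) holds on any component of the set of regular triples, and the theorem follows.
\cqfd

\noindent{\bf Proof of lemma \ref{det}.} A nearby triple consists of a plane $\{z=B\}$ and its hyperplanes $\{x=a\}$, $\{y=b\}$, with $B\in V^e$, $a\in V_1$, $b\in V_2$. It lies in $\Sigma'$ when
\begin{equation}\label{local}
\sigma(x,y,t,B)-\big(0,\ldots,0,(1-c)(x-a)^m(y-b)^{m'}\big)=0\quad\mbox{in } R
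\end{equation}
for a scalar $c$, which is then a holomorphic function of $(B,a,b)$. We replace the unknowns $(a,b,c)$ by the single quadric
$$Q=m\,ay+m'\,bx+c\,xy.$$
This is a linear isomorphism onto $I=yV_1\oplus xV_2\oplus\CC xy=xV+yV$. The differential of (\ref{local}) at the origin is then
$$L:V^e\oplus I\rightarrow R,\qquad L(B,Q)=\sum B_jJ_j+Q\,q.$$

Separate the monomials divisible by $x$ from the others, by writing
$$B=B'+xv,\qquad Q=m\,ay+x\ell,\qquad R=\mathcal F_{P_1}\oplus xR',$$
with $B'\in V_1^e$, $v\in\CC^e$, $\ell\in V$. To first order, the moving plane $P_1$ is $\{z=B',\,x=a\}$. So $dF(B,Q)=(B',a)\in V_1^{e+1}=T_{\mathbb G,P_1}$. Moreover
$$L(B,Q)=\Big(\sum B'_jJ_j+m\,ay\,q\Big)+x\,\Delta(v,\ell).$$
Since $\partial\sigma/\partial x=my\,q$ on $P$, the restriction of the bracket to $x=0$ is $L_1(B',a)$. Thus, in the variables $(B',a)$ and $(v,\ell)$,
$$L=\begin{pmatrix}L_1&0\\ \ast&\Delta\end{pmatrix}.$$
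Both diagonal blocks are surjective. So $\Sigma'$ is smooth, and $dF$ maps its tangent space $\ker L$ isomorphically onto $\ker L_1=T_{X,P_1}$.

Choose $\nu$ with $\nu\wedge L_1^*\vol=\vol(B',a)$. The block form of $L$ gives
$$\nu\wedge L^*\vol_R=\pm\det\Delta\cdot\vol(B',a)\wedge\vol(v,\ell)=\pm\frac{\det\Delta}{m^{r+1}}\,\vol_{V^e\oplus I}.$$
The last equality holds because the coefficients of $Q$ are those of $\ell$ together with $m$ times the $r+1$ coefficients of $a$. By (\ref{omega}), $\nu$ restricts to $\pm F^*\omega_X$ on $\ker L$. Therefore
$$m^{r+1}F^*\omega_X=\pm\det\Delta\cdot\nu_L.$$
If we separate the monomials divisible by $y$ instead, the maps $L$ and $\Delta$ are the same, and we find
$${m'}^{r+1}G^*\omega_X=\pm\det\Delta\cdot\nu_L.$$
The right hand side is non zero, and the lemma is proved.
\cqfd

\noindent{\bf Proof of lemma \ref{exist}.} Fix coordinates as above, and let $J_1,\ldots,J_e$ be a basis of a complement of $Vq$ in $R'$. The coordinate triple is regular for
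$$\sigma^0=xy\,q+\sum z_jJ_j.$$
Let $\sigma$ vanish on $P_1$, and put $a=0$, $B=xv$ in (\ref{local}). The equation becomes divisible by $x$. After division it is a system of $N+1$ equations in the $N+1$ unknowns $(v,\ell)$, and for $\sigma=\sigma^0$ its Jacobian at the origin is $\Delta$. By the implicit function theorem, every $\sigma$ which vanishes on $P_1$ and is close to $\sigma^0$ has a regular triple.

The set of all $\sigma$ having a regular triple is constructible and $GL(N+1)$-invariant. We have just seen that its Zariski closure contains the vector space of those $\sigma$ which vanish on $P_1$. So this closure contains every $\sigma$ vanishing on some $r$-plane. The generic $\sigma$ is one of these, as $X$ is not empty. Our constructible set is thus dense, and contains a non empty Zariski open set.
\cqfd

\section{Further remarks}

\subsection{The degrees of the projections}

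Integrating $f^*\Omega_X=\lambda\,g^*\Omega_X$ over $\widetilde\Sigma$ gives, in case \ref{C},
$$\frac{\deg f}{\deg g}=\Big(\frac{m'}{m}\Big)^{2r+2}.$$
The inequality of the degrees, which is an ingredient of the proof in \cite{voisin}, is thus a consequence of ours. For a cubic hypersurface and $(m,m')=(2,1)$, the correspondence is the graph of a rational self-map \cite[section 4.2]{voisin}, and we recover Bai's value $4^{r+1}$ for its degree \cite[Theorem A]{bai}.

\subsection{Special complete intersections}

Genericity was used only in lemma \ref{exist}. Since (\ref{goal}) passes to the limit, it can be dropped from the statement.

\begin{prop}
The conclusion of Theorem \ref{main} holds for every $X$ in class \ref{C}.
\end{prop}
{\bf Proof.} Let $\sigma$ be the equations of $M$. Let $C$ be a Zariski neighbourhood of $\sigma$ in a general line through it, so small that the varieties of $r$-planes form a smooth family $\mathcal X\rightarrow C$. The forms (\ref{omega}) vary holomorphically in this family. By lemmas \ref{det} and \ref{exist}, the variety of regular triples over $C$ has a component of dimension $n+1$ which dominates $\mathcal X$ through $F$. Let $\mathcal S$ be a smooth model of this component, proper over $C$, on which $F$ and $G$ are morphisms to $\mathcal X$. By continuity, the identity
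$$m^{r+1}F^*\omega=\pm\,{m'}^{r+1}G^*\omega$$
holds along the fibers, with a fixed sign, wherever $\mathcal S\rightarrow C$ is a submersion.

As $F$ is surjective, some component $\Sigma'$ of the fiber over $\sigma$ dominates $X$. Near a general point of $\Sigma'$, the map to $C$ is a power of a local coordinate $w$ defining $\Sigma'$. The identity holds on the slices $w=\epsilon\neq0$, hence also on $w=0$. Lemma \ref{criterion} now applies to the smooth locus of $\Sigma'$.
\cqfd

\end{document}
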